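\documentclass[12pt]{iopart}
\begin{document}
\def\la{\langle}
\def\ra{\rangle}
\def\av#1{\left\langle #1\right\rangle_{\bf k}}
\def\TC{T_{\rm C}}
\def\Ji{J_{\rm int}}
\def\diag{\mathop{\rm diag}}

\title[Critical temperature of coupled ferro-antiferromagnetic films]
{The critical temperature of coupled ferro-antiferromagnetic films
determined by Green's function theory and by exact bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shift of the Curie temperature of a ferromagnetic (FM) film in contact
with an antiferromagnetic (AFM) film is derived analytically from many-body
Green's function theory. The interface coupling always lowers the Curie
temperature for simple cubic (sc) stacking and always raises it for fcc
stacking, for arbitrary film thicknesses, spins and exchange constants. This
had been seen numerically for a spin-1/2 bilayer with one set of intralayer
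parameters. The dependence on the coupling strength is strictly monotonic
for every fcc film and for the sc bilayer. Contrary to the earlier
interpretation, the effect does not require quantum fluctuations, and the
fcc critical temperature does not saturate. For an Ising ferromagnet on a
weak quantum Heisenberg antiferromagnet, both signs are also proved without
any decoupling, at every nonzero interface coupling.
\end{abstract}

\pacs{75.10.Jm, 75.70.Ak, 75.70.Cn}
\maketitle

\section{Introduction}

A ferromagnetic (FM) film polarizes an adjacent antiferromagnetic (AFM) film
and is in turn modified by it. This proximity effect is present in the
structures used for exchange bias \cite{NS99}, and one of its simplest
consequences is a shift of the Curie temperature $\TC$. At a compensated
interface even the sign of the shift is not evident, because the interface
coupling $\Ji$ is frustrated.

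In mean field theory (MFT), Jensen, Dreyss\'e and Kiwi \cite{JDK} obtained a
closed expression for $\TC$ of the bilayer. It grows with $|\Ji|$ for both
sc(001) and fcc(001) stacking. Spin waves were included by Fr\"obrich, Kuntz
and Jensen \cite{FKJ} by means of Green's function theory (GFT) with
Tyablikov decoupling. They solved the equations numerically for a bilayer
with $S=1/2$, $J_{\rm FM}=100$, $J_{\rm AFM}=-50$ and anisotropies of unit
strength. They found that $\TC$ falls with $|\Ji|$ for sc stacking and rises
for fcc stacking, ascribed this to quantum fluctuations, and reported
saturation at strong coupling. That work is reviewed in \cite{FK06}.

Critical equations for any number of sublattices are given in \cite{RTD05},
where they are solved numerically. Other studies treat classical FM-AFM films
by Monte Carlo methods \cite{TLS03} and purely ferromagnetic bilayers in the
pair approximation \cite{SB12}. We know of no derivation of the sign of the
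shift in GFT, even for the bilayer. It has also remained open whether the
sign survives in thicker films, and whether it is an artefact of the
decoupling.

The present work settles the sign in GFT for all thicknesses, spins and
coupling constants. Its main tool is a pair of variational bounds on $\TC$,
which turn out to hold for fcc stacking in spite of the frustration. We also
prove strict monotonicity in $|\Ji|$ for all fcc films and for the sc
bilayer, and find the strong-coupling limits of the bilayers. Finally, we
establish both signs for the exact Curie temperature of an Ising layer coupled
to a weak quantum antiferromagnet. Weak finite-range perturbations of the
planar Ising model have been controlled rigorously before \cite{GGM12,OAI26}.
The interaction induced by the antiferromagnet has infinite range, and we
treat it by an elementary comparison which is uniform in the interface
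coupling.

Section 2 sets up the critical equations. Section 3 contains the results and
their proofs, beginning with the ferromagnetic film as the reference system.
Section 4 gives a summary and lists what remains open.

\section{The Green's function formalism for the critical temperature of
coupled films}

We consider $n$ square-lattice layers with spins $S_j$ and the Hamiltonian
\begin{equation}
\fl {\cal H}=-\sum_{j=1}^n\sum_{\la xy\ra\in j}
\left(J_j\,{\bf S}_x\cdot{\bf S}_y+D_jS_x^zS_y^z\right)
-\sum_{j=1}^{n-1}K_j\sum_{\la xy\ra\in(j,j+1)}{\bf S}_x\cdot{\bf S}_y ,
\label{ham}
\end{equation}
in which each nearest-neighbour pair is counted once. An FM layer has $J_j>0$
and $D_j>0$. An AFM layer has $J_j<0$ and $D_j=0$. At least one layer is FM.
The $K_j$ may have either sign and are nonzero unless stated otherwise.

Averages over the zone $|k_x|,|k_z|\le\pi$ are written $\av{\cdots}$, and
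\begin{equation}
\fl \gamma_0=2(\cos k_x+\cos k_z),\quad s=4-\gamma_0,\quad
d_j=4D_j+J_js,\quad c_j=S_j(S_j+1)/3 .
\end{equation}
The stacking enters through the interlayer coordination number $q$ and a
normalized Fourier factor $\phi$. For sc stacking $q=1$ and $\phi=1$. For fcc
stacking $q=4$ and $\phi=\cos(k_x/2)\cos(k_z/2)$. Let $\kappa$ be the
symmetric matrix whose only nonzero elements are
$\kappa_{j,j+1}=\kappa_{j+1,j}=qK_j$.

Just below $\TC$ the state is collinear, with $\la S_j^z\ra=\mu m_j$ and
$\mu\to0$. After the Tyablikov decoupling, the equations of motion of
$\la\la S^+_j;S^-_l\ra\ra$ are governed by the matrix
$\Gamma=\mu\diag(m_j)M$ \cite{FKJ,RTD05}, where
\begin{equation}
M({\bf k})=H+\diag(d_j)-\phi\,\kappa,\qquad H=\diag(h_j),
\label{M}
\end{equation}
\begin{equation}
h_j=\sum_l\kappa_{jl}\,m_l/m_j .
\label{h}
\end{equation}
The spectral theorem gives the magnon numbers
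$\Phi_j=\la[(e^{\Gamma/T}-1)^{-1}]_{jj}\ra_{\bf k}$, and
$\la S_j^z\ra\simeq c_j/\Phi_j$ for large $|\Phi_j|$ \cite{C63}. The limit
$\mu\to0$ therefore yields
\begin{equation}
T g_j=c_j,\qquad g_j=\av{G_{jj}},\qquad G=M^{-1},\qquad j=1,\ldots,n .
\label{crit}
\end{equation}
Reversing the signs of $K_j$ and of all $m_l$ with $l>j$ leaves these
equations unchanged. We take all $K_j>0$ from now on.

For $n=2$ and $S_j=1/2$, equations (\ref{M})--(\ref{crit}) are equations
(26)--(28) of \cite{FKJ}, once the misprinted numerator $a_2$ of (27) is read
as $a_1$. The AFM layer of \cite{FKJ} also has an anisotropy $D^x$, which
does not occur in those equations. Our results thus apply to them as they
stand. When such an anisotropy is present, $\TC$ is the ordering temperature
provided that staggered order sets in below it, as it does in \cite{FKJ}.

To select the physical solution we approach $\TC$ from above. In an
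infinitesimal field $B^z$, the term $B^z/\la S_j^z\ra$ is added to
(\ref{h}). The paramagnet is then described by (\ref{M}) and (\ref{crit})
with the $h_j$ as unknowns. The matrices $M$ and $H-\kappa$ are its inverse
transverse and uniform longitudinal susceptibilities. Stability requires
$M({\bf k})$ to be positive definite for all ${\bf k}$, which we write as
$M>0$.

For every $T>0$ there is exactly one solution $h(T)$ with $M>0$. Indeed,
(\ref{crit}) is the stationarity condition of the strictly concave function
\begin{equation}
\Psi(h)=\av{\ln\det M}-\sum_jc_jh_j/T .
\end{equation}
On the closed convex set where $M\ge0$, the $h_j$ are bounded below and
$\Psi$ is upper semicontinuous. Also $\Psi\to-\infty$ as $|h|\to\infty$,
because $\det M\le\prod_jM_{jj}$. Hence $\Psi$ has a maximum.

At a boundary point, $M({\bf k}_0)\psi=0$ for some ${\bf k}_0$ and some unit
vector $\psi$. The smooth function $\psi^{\rm T}M\psi$ is non-negative in the
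whole ${\bf k}$-plane, since the sign of $\phi$ does not affect the spectrum
of $M$. It is therefore $O(|{\bf k}-{\bf k}_0|^2)$, and its reciprocal is not
integrable in two dimensions. As ${\rm tr}\,G\ge1/\psi^{\rm T}M\psi$, the
slope of $\Psi$ in the inward direction $(1,\ldots,1)$ is $+\infty$. So the
maximum is interior. The Hessian $-\la G_{jl}^2\ra_{\bf k}$ is negative
definite, and $h$ is thus continuous in $T$ and in the couplings, including
at $K_j=0$.

From $G_{jj}\ge1/M_{jj}$ and Jensen's inequality we have
$h_j\ge T/c_j-\av{d_j}$. Hence $H-\kappa>0$ at high temperatures, uniformly
for bounded couplings. We define $\TC$ as the highest temperature at which
the lowest eigenvalue of $H(T)-\kappa$ vanishes, and put $\TC=0$ if there is
none.

By the Perron--Frobenius theorem, the null vector $m$ at such a temperature
has positive components, and it satisfies (\ref{h}). Conversely, (\ref{h})
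with positive $m$ gives
\begin{equation}
\psi^{\rm T}(H-\kappa)\psi=\sum_{j<l}\kappa_{jl}m_jm_l
\left(\frac{\psi_j}{m_j}-\frac{\psi_l}{m_l}\right)^2\ge0 .
\label{form}
\end{equation}
We call a profile $m$ {\em admissible} if all $m_j>0$ and the matrix defined
by (\ref{M}) and (\ref{h}) satisfies $M>0$. The zeros of the lowest
eigenvalue are then exactly the temperatures at which (\ref{crit}) has an
admissible solution.

The spins enter only through the numbers $c_j$. The same equations hold for
classical spins with $c_j=S_j^2/3$, and they are those of a spherical model
\cite{BK52} with one constraint per layer. This property of the Tyablikov
decoupling is well known for bulk magnets. Here it shows that the dependence
of $\TC$ on the stacking in GFT cannot be caused by quantum fluctuations.

\section{Results}

By a {\em coupled film} we mean a stack in which the layers $1,\ldots,a$ are
FM and the layers $a+1,\ldots,n$ are AFM. The interface coupling is
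$\Ji=K_a$, and $\TC^0$ is the Curie temperature of the free FM film.

\subsection{The ferromagnetic film and films with fcc stacking}

These two kinds of system can be treated together. The ferromagnetic film
will serve as the reference for sc stacking in section 3.2.

\medskip\noindent{\bf Result 1.} {\em Consider an fcc stack with any sequence
of FM and AFM layers, or an sc stack of FM layers. Equations (\ref{crit})
have exactly one admissible solution, up to the normalization of $m$, and
every admissible trial profile $m$ gives the bounds
\begin{equation}
\min_i\frac{c_i}{g_i(m)}\le\TC\le\max_i\frac{c_i}{g_i(m)} .
\label{bounds}
\end{equation}
For fcc stacking, $\TC$ increases strictly with each $|K_j|$, and every
coupled film has $\TC>\TC^0$.}
\medskip

We first determine the admissible profiles. For fcc stacking,
\begin{equation}
8-s=4\left[\cos^2(k_x/2)+\cos^2(k_z/2)\right]\ge8\phi .
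\label{geo}
\end{equation}
At the zone corner $\phi=0$ and $s=8$, so $M>0$ requires $h_j>8|J_j|$ in each
AFM layer. If this holds, and $h_j\ge0$ in the FM layers, then for
${\bf k}\ne0$
\begin{equation}
M_{jj}-\phi h_j\ge\left\{\begin{array}{ll}
d_j>0 & \mbox{in an FM layer,}\\
(1-\phi)(h_j-8|J_j|)>0\quad & \mbox{in an AFM layer.}
\end{array}\right.
\label{key}
\end{equation}
The first line also holds for sc stacking. Now write
\begin{equation}
M=\phi\,(H-\kappa)+\diag(M_{jj}-\phi h_j).
\label{split}
\end{equation}
With (\ref{form}) and (\ref{key}) this shows that $M>0$ for ${\bf k}\ne0$.
Also $M(0)=H-\kappa+4\diag(D_j)>0$, since the null vector of $H-\kappa$ is
positive and some $D_j>0$. The admissible profiles are therefore the positive
vectors with
\begin{equation}
\sum_l\kappa_{jl}m_l>8|J_j|\,m_j\qquad\mbox{for every AFM layer $j$.}
\label{cone}
\end{equation}
They form a convex cone, which grows with the $K_j$.

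Next we show that a solution exists. Suppose that the paramagnetic solution
has $H(T)-\kappa\ge0$, and let $j$ be an FM layer. By (\ref{key}) and
(\ref{split}), $1/G_{jj}=\min_{\psi_j=1}\psi^{\rm T}M\psi\ge d_j$, whence
$T\ge c_j/\av{1/d_j}$. The lowest eigenvalue of $H(T)-\kappa$ is thus
negative at low $T$. Being positive at high $T$, it has a zero.

The central step is the inequality
\begin{equation}
\partial g_i/\partial m_j<0\qquad\mbox{for all }j\ne i .
\label{coop}
\end{equation}
From $\partial g_i/\partial h_l=-\la G_{il}^2\ra_{\bf k}$ and (\ref{h}) we
find
\begin{equation}
m_j\frac{\partial g_i}{\partial m_j}
=-\av{\sum_l\kappa_{jl}\frac{m_j}{m_l}G_{il}^2-h_jG_{ij}^2}.
\label{deriv}
\end{equation}
For $j\ne i$, the relation $MG=1$ reads
$M_{jj}G_{ij}=\phi\sum_l\kappa_{jl}G_{il}$. Let ${\bf k}\ne0$ lie in the
interior of the zone. There $G_{ij}>0$, because $M$ is positive definite and
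irreducible with non-positive off-diagonal elements. The Cauchy--Schwarz
inequality and (\ref{key}) give
\begin{equation}
h_j\sum_l\kappa_{jl}\frac{m_j}{m_l}G_{il}^2
\ge\Big(\sum_l\kappa_{jl}G_{il}\Big)^2
=\frac{M_{jj}^2}{\phi^2}\,G_{ij}^2>h_j^2G_{ij}^2 .
\end{equation}
The integrand in (\ref{deriv}) is therefore positive, which proves
(\ref{coop}).

The bounds now follow by the Collatz--Wielandt argument of nonlinear
Perron--Frobenius theory \cite{LN12}. Let $(T^*,m^*)$ be an admissible
solution and $m$ an admissible profile. The $g_i$ do not depend on the
normalization, so we may scale $m$ until $m_j\ge m_j^*$ for all $j$, with
equality for some index $i$. The segment from $m^*$ to $m$ lies in the cone,
and $m_i$ is constant along it. By (\ref{coop}),
$g_i(m)\le g_i(m^*)=c_i/T^*$, with strict inequality unless $m=m^*$. This is
the upper bound for $T^*$. Scaling to $m_j\le m_j^*$ gives the lower bound.
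If $m$ belongs to a second solution, the bounds force the two temperatures to
agree, and the strict inequality then forces $m=m^*$.

For the dependence on the couplings, keep $m=m^*$ fixed. The derivative of
$M$ with respect to $\kappa_{jl}$, where $l=j+1$, is the block
\begin{equation}
\left(\begin{array}{cc}m_l/m_j&-\phi\\-\phi&m_j/m_l\end{array}\right).
\end{equation}
For fcc stacking it is positive definite at all ${\bf k}\ne0$. Since
$\partial G=-G(\partial M)G$, raising $K_j$ strictly lowers every
$g_i(m^*)$, and $m^*$ stays admissible. The lower bound in (\ref{bounds})
shows that $\TC$ rises strictly.

It remains to identify the limit $\Ji\to0$ for a coupled film. At $\Ji=0$ the
AFM block of $H(T)-\kappa$ equals that of $M(0)$ and is positive definite.
The lowest eigenvalue of the FM block is positive above $\TC^0$ and negative
below it, by the uniqueness just proved. The continuity of $h$ gives, for
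either stacking,
\begin{equation}
\lim_{\Ji\to0}\TC(\Ji)=\TC^0 .
\label{cont}
\end{equation}
This completes the proof of Result 1.

\medskip
The bounds also fix the strong-coupling behaviour of the fcc bilayer. Take
$m_2/m_1=\alpha$ fixed, which is admissible for large $\Ji$. Since
$s\le8(1-\phi^2)$ by (\ref{geo}), we have uniformly in ${\bf k}$
\begin{equation}
\det M=16\Ji^2\left[1-\phi^2+\frac{D_1}{\alpha\Ji}\right]
\left[1+O(1/\Ji)\right].
\end{equation}
The function $1-\phi^2$ vanishes only at ${\bf k}=0$, where it behaves as
$|{\bf k}|^2/4$. Hence $g_1\sim\ln\Ji/(4\pi\alpha\Ji)$ and
$g_2\sim\alpha^2g_1$. For $\alpha^2=c_2/c_1$ the two sides of (\ref{bounds})
agree asymptotically, so that
\begin{equation}
\TC\sim4\pi\sqrt{c_1c_2}\;\frac{|\Ji|}{\ln(|\Ji|/D_1)},
\qquad|\Ji|\to\infty .
\label{fccinf}
\end{equation}
The saturation reported in \cite{FKJ} thus does not occur for fcc stacking.
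The growth is slower than in MFT only by a logarithm.

\subsection{The coupled film with sc stacking}

\noindent{\bf Result 2.} {\em Every coupled film with sc stacking and
$\Ji\ne0$ has $\TC<\TC^0$.}
\medskip

Inequality (\ref{key}) now fails in the AFM layers, so we apply Result 1 only
to the free FM film. If $\TC=0$ there is nothing to prove. (By (\ref{cont})
this does not happen at weak coupling.) Otherwise let $m$ be the profile at
$\TC$. Use $(m_1,\ldots,m_a)$ as a trial profile for the free film, and
denote the resulting quantities by $M^0$, $G^0$ and $g_i^0$.

Extend any vector $\psi^0=(\psi_1,\ldots,\psi_a)$ into the antiferromagnet by
putting $\psi_j=\psi_am_j/m_a$ for $j>a$. The terms of (\ref{form}) which
involve an AFM layer then vanish. Since $\phi=1$,
\begin{equation}
\psi^{\rm T}M\psi=(\psi^0)^{\rm T}M^0\psi^0-\Lambda s\,\psi_a^2,\qquad
\Lambda=\sum_{j>a}|J_j|\frac{m_j^2}{m_a^2}>0 .
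\end{equation}
For $i\le a$ we insert $\psi^0_l=G^0_{li}$ into the variational formula
$G_{ii}=\max_\psi(2\psi_i-\psi^{\rm T}M\psi)$. This gives
\begin{equation}
G_{ii}\ge G^0_{ii}+\Lambda s\,(G^0_{ia})^2 .
\end{equation}
As $G^0_{ia}>0$, averaging yields $c_i/\TC=g_i>g_i^0$ for every $i\le a$.
Therefore $\TC<\min_ic_i/g_i^0\le\TC^0$ by (\ref{bounds}), which proves
Result 2.

The two proofs show why the stacking matters. An AFM layer which follows a
spin wave of the ferromagnet contributes the negative energy $-|J_j|s$. For
sc stacking it can follow without straining the interface bonds, and the spin
wave is softened. For fcc stacking the interface bonds have a lateral
component and contribute $h_j(1-\phi)$. Stability at the zone corner forces
this term to outweigh the negative one throughout the zone.

\subsection{The coupled bilayer with sc stacking}

For $n=2$ we can follow $\TC$ over the whole range of couplings. Put $D=D_1$
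and $r=c_2|J_2|/(c_1J_1)$. We need the lattice Green's function
\begin{equation}
W(E)=\av{\frac1{E-\gamma_0}}=\frac{\xi\,{\sf K}(\xi)}{2\pi},\qquad
\xi=\frac4E,\quad|E|>4 .
\end{equation}
Here ${\sf K}$ and, below, ${\sf E}$ are the complete elliptic integrals of
modulus $\xi$. The function $W$ is odd and decreases from $\infty$ to $0$ on
$E>4$.

\medskip\noindent{\bf Result 3.} {\em For all $J_1>0$, $J_2<0$, $D>0$ and all
spins, $\TC$ of the sc bilayer is non-increasing in $|\Ji|$, and strictly
decreasing as long as it is positive. For $r<1$ it falls from
$c_1J_1/W(4+4D/J_1)$ to the limit
\begin{equation}
T_\infty=\frac{c_1J_{\rm eff}}{W(4+4D/J_{\rm eff})},\qquad
J_{\rm eff}=J_1-\frac{c_2}{c_1}|J_2| .
\label{scinf}
\end{equation}
For $r>1+D/(2J_1)$ it is zero at sufficiently strong coupling.}
\medskip

We show that the susceptibility of the FM layer decreases with $\Ji$ at every
fixed temperature. Divide the rows and columns of the paramagnetic matrix $M$
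by $\sqrt{J_1}$ and $\sqrt{|J_2|}$, respectively. The result has the form
$N-\gamma_0\diag(1,-1)$, where $N$ is independent of ${\bf k}$ and
$N_{12}=-\Ji/\sqrt{J_1|J_2|}$. Setting $\gamma_0=0$ shows that $N>0$. The
hyperbolic rotation
\begin{equation}
R=\left(\begin{array}{cc}\cosh\chi&\sinh\chi\\ \sinh\chi&\cosh\chi
\end{array}\right),\qquad\tanh2\chi=\frac{2|N_{12}|}{{\rm tr}\,N},
\end{equation}
leaves $\diag(1,-1)$ invariant and gives $RNR=\diag(E_1,E_2)$. The rescaled
inverse of $M$ is thus
$R\diag\left((E_1-\gamma_0)^{-1},(E_2+\gamma_0)^{-1}\right)R$, and $M>0$
means $E_1,E_2>4$.

Let $\theta=\sinh^2\chi$, $A=W(E_1)$, $B=W(E_2)$ and $\nu=c_1J_1/T$.
Equations (\ref{crit}) become $(1+\theta)A+\theta B=\nu$ and
$\theta A+(1+\theta)B=r\nu$. Together with the value of $N_{12}$, this gives
\begin{equation}
\fl A-B=(1-r)\nu,\qquad A+B=\frac{(1+r)\nu}{1+2\theta},\qquad
\Ji^2=J_1|J_2|\,\theta(1+\theta)(E_1+E_2)^2 .
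\label{AB}
\end{equation}
At fixed $T$,
\begin{equation}
\frac{dA}{d\theta}=\frac{dB}{d\theta}=-\frac{A+B}{1+2\theta}<0 .
\label{dAB}
\end{equation}
So $E_1$ and $E_2$ increase with $\theta$. Consequently $\Ji$ increases
strictly from $0$ to $\infty$ over the range of $\theta$ in which $A,B>0$.

Define $F$ on the real line by $F(W(E))=1/(E-4)$ and $F(0)=0$. Then
\begin{equation}
X\equiv J_1G_{11}({\bf k}=0)=\frac{1+\theta}{E_1-4}+\frac\theta{E_2+4}
=(1+\theta)F(A)-\theta F(-B).
\label{X}
\end{equation}
Since $H-\kappa=M(0)-\diag(4D,0)$, its lowest eigenvalue has the sign of
$J_1/(4D)-X$. Thus $\TC$ is the highest temperature at which
$X\ge J_1/(4D)$. From (\ref{dAB}),
\begin{equation}
\frac{dX}{d\theta}=\int_{-B}^AF'(w)\,dw
-(A+B)\,\frac{(1+\theta)F'(A)+\theta F'(-B)}{1+2\theta}.
\label{dX}
\end{equation}
Suppose that $F''>0$ and $F'''>0$. By the first inequality, the weighted mean
in (\ref{dX}) exceeds $[F'(A)+F'(-B)]/2$. By the second, the trapezoidal rule
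overestimates the integral. Hence $dX/d\theta<0$.

To verify the two inequalities we use the parametrization
$w=\xi{\sf K}/(2\pi)$, $F=\xi/[4(1-\xi)]$, with $-1<\xi<1$. Put
\begin{equation}
\eta=-\frac{d{\sf E}}{d\xi}
=\xi\int_0^{\pi/2}\frac{\sin^2\varphi\,d\varphi}
{\sqrt{1-\xi^2\sin^2\varphi}},\qquad z=\frac{(1-\xi^2)\,\eta}{\sf E}.
\end{equation}
The standard relation $d(\xi{\sf K})/d\xi={\sf E}/(1-\xi^2)$ gives, by
successive differentiation,
\begin{equation}
F'=\frac\pi2\,\frac{1+\xi}{(1-\xi){\sf E}},\qquad
\frac{F''}{F'}=\frac{2\pi}{\sf E}\,(2+z),
\end{equation}
\begin{equation}
\frac{F'''}{F'}=\left(\frac{2\pi}{\sf E}\right)^2
\left[4+(6-2\xi)z+3z^2+\frac{(1-\xi^2)^2}{\sf E}\frac{d\eta}{d\xi}\right].
\label{F3}
\end{equation}
The integral for $\eta$ shows that $d\eta/d\xi>0$ and
$|\eta|\le\pi|\xi|/(4\sqrt{1-\xi^2})$. With ${\sf E}\ge1$ we obtain
$|z|\le(\pi/4)|\xi|\sqrt{1-\xi^2}\le\pi/8$. Hence $F''>0$, and the bracket in
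(\ref{F3}) is at least $4-\pi>0$.

Now let $\Ji'>\Ji\ge0$ and $\TC(\Ji')>0$. At the temperature $\TC(\Ji')$ the
weaker coupling has $X>J_1/(4D)$. Therefore $\TC(\Ji)>\TC(\Ji')$, which is
the asserted monotonicity.

For $r<1$, the limit $\Ji\to\infty$ in (\ref{AB}) means $B\to0$,
$A\to(1-r)\nu$ and $\theta\to r/(1-r)$. So $X$ decreases to
$X_\infty(T)=F((1-r)\nu)/(1-r)$. This function is strictly decreasing in $T$
and equals $J_1/(4D)$ at $T_\infty$. It follows that $\TC>T_\infty$ for all
$\Ji$. Let $T^*\ge T_\infty$ be the limit of $\TC$. For $\Ji'>\Ji$ we have
$X(\TC(\Ji'),\Ji)>J_1/(4D)$. Letting first $\Ji'$ and then $\Ji$ tend to
infinity gives $X_\infty(T^*)\ge J_1/(4D)$, so $T^*=T_\infty$.

For $r>1$, equations (\ref{AB}) give $\theta<1/(r-1)$ and $E_1>E_2$. Hence
$E_1\to\infty$ as $\Ji\to\infty$, uniformly in $T$. By (\ref{X}),
$\sup_TX\le1/[8(r-1)]+o(1)$. This is eventually less than $J_1/(4D)$ if
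$r>1+D/(2J_1)$, and the proof of Result 3 is complete.

For the parameters of \cite{FKJ}, equation (\ref{scinf}) identifies the
saturation value as the Curie temperature of a single FM layer with $J=50$
and $D=1$.

\subsection{The coupled bilayer without decoupling}

We now take the FM layer and the interface coupling to be of Ising type, and
keep a quantum Heisenberg antiferromagnet with $S=1/2$. In terms of
$\sigma_x=\pm1$ and Pauli matrices $\vec\tau_p$,
\begin{equation}
{\cal H}=-I\sum_{\la xy\ra}\sigma_x\sigma_y
-I_{\rm int}\sum_{\la xp\ra}\sigma_x\tau_p^z
+\varepsilon I\sum_{\la pp'\ra}\vec\tau_p\cdot\vec\tau_{p'},
\qquad I,\varepsilon>0 .
\label{ising}
\end{equation}
Each layer is a periodic $L\times L$ lattice. The FM layer is called ordered
if $L^{-4}\sum_{x,y}\la\sigma_x\sigma_y\ra$ does not tend to zero as
$L\to\infty$, and $\TC$ is the supremum of the temperatures at which it is
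ordered. For the free layer this is Onsager's value $T_0=I/\beta_c$, where
$\beta_c=\frac12\ln(1+\sqrt2)$ \cite{O44}.

\medskip\noindent{\bf Result 4.} {\em There are absolute constants
$\varepsilon_0,C>0$ such that for $0<\varepsilon<\varepsilon_0$ and every
$I_{\rm int}\ne0$, with $t_0=\tanh(|I_{\rm int}|/T_0)$,
\begin{equation}
\begin{array}{ll}
|\TC/T_0-1+\varepsilon t_0^2|\le C\varepsilon^2t_0^2\qquad&
\mbox{for sc stacking,}\\[1mm]
\TC/T_0\ge1+t_0^2/4&\mbox{for fcc stacking.}
\end{array}
\label{exact}
\end{equation}
In particular, $\TC<T_0$ in the first case and $\TC>T_0$ in the second.}
\medskip

We may assume $I_{\rm int}>0$. Put $\beta=I/T$, $b=I_{\rm int}/T$ and
$t=\tanh b$. It suffices to consider $T\ge T_0/2$ for sc stacking and
$T_0/2\le T\le2T_0$ for fcc stacking. Below, $C$ and $O(\cdot)$ stand for
absolute constants, which may change from line to line. The model with
$\varepsilon=0$ is a classical Ising ferromagnet, which we call the reference
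model. The plan is to show that the AFM exchange acts on it like a small
shift of $\beta$.

\medskip\noindent{\em (a) The trace over the antiferromagnet.}
At fixed $\sigma$, the spin at $p$ feels the field
$b_p=b\sum_{x\sim p}\sigma_x$. The weight of $\sigma$ is that of the
reference model multiplied by
\begin{equation}
Y(\sigma)=\frac{{\rm Tr}\exp\left(\sum_pb_p\tau_p^z
-\varepsilon\beta\sum_{\la pp'\ra}\vec\tau_p\cdot\vec\tau_{p'}\right)}
{\prod_p2\cosh b_p}.
\end{equation}
Expand in a Dyson series in $\varepsilon\beta$, and let $w(P)$ be the sum of
the terms in which exactly the set $P$ of AFM bonds occurs. Equivalently,
$w(P)=\sum_{P'\subset P}(-1)^{|P|-|P'|}Y_{P'}$, where $Y_{P'}$ contains only
the bonds in $P'$. Hence $w$ factorizes over sets with no common site.

Let $V(P)$ be the set of FM sites coupled to an end of a bond in $P$. Call
two AFM bonds linked if their sets $V$ intersect, and call a nonempty set of
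bonds a polymer if it is connected by links. Then
\begin{equation}
Y=\sum_{\{P_1,P_2,\ldots\}}\prod_iw(P_i),
\label{poly}
\end{equation}
where the sum runs over families of polymers with disjoint $V(P_i)$. For each
polymer we fix a tree ${\cal T}(P)$ of FM bonds which spans $V(P)$. It has at
most $|P|$ bonds for sc stacking and at most $5|P|$ for fcc stacking.

Since $\|\vec\tau_p\cdot\vec\tau_{p'}\|=3$, H\"older's inequality for traces
gives $|w(P)|\le(e^{3\varepsilon\beta}-1)^{|P|}$. For complex $b$ with
$|b|\le1/4$ the same bound holds with an extra factor $4^{|P|}$, because then
$|\cosh b_p|\ge\frac12\cosh({\rm Re}\,b_p)$. A rotation of all $\vec\tau_p$
by $\pi$ about the $x$-axis shows that $w(P)$ is even in $b$, and hence in
$\sigma$. The Schwarz lemma for $b\le1/4$, and the real bound for $b>1/4$,
now give
\begin{equation}
\big|w(P)-w(P)|_{b=0}\big|\le t^2(C\varepsilon\beta)^{|P|}.
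\label{schwarz}
\end{equation}
The value at $b=0$ does not depend on $\sigma$.

An even function of the spins in $V(P)$ is a function of the independent
variables $\sigma_\ell=\sigma_x\sigma_y$, $\ell=\la xy\ra\in{\cal T}(P)$. It
therefore has the expansion
\begin{equation}
\fl w(P)=\sum_{Q\subset{\cal T}(P)}a_Q\prod_{\ell\in Q}\sigma_\ell,\qquad
|a_\emptyset|\le(C\varepsilon\beta)^{|P|},\qquad
|a_Q|\le t^2(C\varepsilon\beta)^{|P|}\quad(Q\ne\emptyset).
\label{coef}
\end{equation}
For sc stacking, let $P$ be the single bond above $\ell$. The first-order
term of $w(P)$ is $-\varepsilon\beta t^2\sigma_\ell$. The argument leading to
(\ref{schwarz}) applies to the remainder, with
$e^{3\varepsilon\beta}-1-3\varepsilon\beta$ in place of
$e^{3\varepsilon\beta}-1$. Thus
\begin{equation}
a_{\{\ell\}}=-\varepsilon\beta t^2\,[1+O(\varepsilon)].
\label{lead}
\end{equation}

\medskip\noindent{\em (b) Passage to bond variables.}
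We use the Edwards--Sokal coupling \cite{ES88,GHM01} of the reference model
to its random-cluster model. This attaches a variable $\omega_\ell\in\{0,1\}$
to each FM bond and each interface bond. Given the spins, these variables are
independent. An FM bond is open ($\omega_\ell=1$) with probability
$1-e^{-2\beta}$ if $\sigma_\ell=1$, and is closed otherwise. Given $\omega$,
the mean of $\sigma_x\sigma_y$ is one if $x$ and $y$ are joined by open
bonds, and zero otherwise.

For an FM bond, the variable
\begin{equation}
u_\ell=\frac{2\omega_\ell}{1-e^{-2\beta}}-1\in\{-1,\coth\beta\}
\end{equation}
has conditional mean $\sigma_\ell$ given the spins. Define $\tilde w$ and
$\tilde Y$ by substituting $u_\ell$ for $\sigma_\ell$ in (\ref{coef}) and
(\ref{poly}). The trees in any one term are disjoint, so $\tilde Y$ is affine
in each $u_\ell$, and its conditional mean is $Y(\sigma)$. Consequently
$\la\sigma_x\sigma_y\ra$ of the full model is the connection probability in
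the random-cluster measure reweighted by $\tilde Y(\omega)$, provided that
$\tilde Y>0$.

To check this, let the $u_\ell$ be any real numbers with
$|u_\ell|\le\coth\beta$. In the chosen temperature ranges
$\beta(1+\coth\beta)\le3$, and for fcc stacking also $\coth\beta\le5$. So
(\ref{coef}) gives $|\tilde w(P)|\le(C\varepsilon)^{|P|}$. A given site
belongs to $V(P)$ for at most $C^k$ polymers of $k$ bonds. For small
$\varepsilon$ it follows that
\begin{equation}
\delta\equiv\max_x\sum_{P:\,x\in V(P)}2^{|V(P)|}|\tilde w(P)|
\le C\varepsilon\le\frac12 .
\end{equation}
Let $\tilde Y_U$ be the sum restricted to polymers with $V(P)\subset U$, so
that $\tilde Y_\emptyset=1$. For $x\in U$ it obeys the usual polymer
recursion \cite{GK71}
\begin{equation}
\tilde Y_U=\tilde Y_{U\setminus x}
+\sum_{P:\,x\in V(P)\subset U}\tilde w(P)\,\tilde Y_{U\setminus V(P)} .
\end{equation}
Induction on $|U|$ gives
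\begin{equation}
\tilde Y_U>0,\qquad|\tilde Y_U/\tilde Y_{U\setminus x}-1|\le\delta ,
\label{ratio}
\end{equation}
because the induction hypothesis bounds
$\tilde Y_{U\setminus V(P)}/\tilde Y_{U\setminus x}$ by $2^{|V(P)|-1}$.

\medskip\noindent{\em (c) The effective coupling.}
Fix an FM bond $\ell$ and the states of all other bonds. With $\Omega$ the
set of all FM sites, we can write
\begin{equation}
\tilde Y=(1+\rho u_\ell)\,\tilde Y|_{u_\ell=0},\qquad
\rho=\sum_{P:\,\ell\in{\cal T}(P)}
\frac{\partial\tilde w(P)}{\partial u_\ell}\,
\frac{\tilde Y_{\Omega\setminus V(P)}}{\tilde Y|_{u_\ell=0}} .
\end{equation}
By (\ref{ratio}), the last factor is at most $2^{|V(P)|}$, and it is
$1+O(\varepsilon)$ if $|P|=1$. By (\ref{coef}), the derivative is at most
$C\varepsilon\beta t^2(C\varepsilon)^{|P|-1}$ in modulus. Summing over $P$
and using (\ref{lead}), we find
\begin{equation}
\rho=-\varepsilon\beta t^2[1+O(\varepsilon)]\quad\mbox{(sc)},\qquad
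|\rho|\le C\varepsilon t^2\quad\mbox{(fcc)},
\label{rho}
\end{equation}
uniformly in $L$ and in the states of the other bonds.

In the reference model, the conditional odds that $\ell$ is open are
$e^{2\beta}-1$ if its ends are otherwise connected, and half as large if they
are not. The reweighting replaces $e^{2\beta}-1$ by
\begin{equation}
(e^{2\beta}-1)\,\frac{1+\rho\coth\beta}{1-\rho}
=e^{2(\beta+{\rm artanh}\,\rho)}-1 ,
\end{equation}
and it leaves the odds of the interface bonds unchanged.

Holley's theorem \cite{H74,GHM01} compares two strictly positive measures on
bond configurations. Suppose that, for every bond, the probability of being
open under the first measure, given $\omega$ on the other bonds, is at most
that under the second, given any $\omega'\ge\omega$. Then every increasing
event is at least as likely under the second measure. The odds above increase
with the coupling and with $\omega$. Hence
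\begin{equation}
\la\sigma_x\sigma_y\ra^{\rm ref}_{\beta_-}\le\la\sigma_x\sigma_y\ra
\le\la\sigma_x\sigma_y\ra^{\rm ref}_{\beta_+},
\label{sandwich}
\end{equation}
where $\beta_\pm>0$ are the upper and lower bounds on
$\beta+{\rm artanh}\,\rho$ supplied by (\ref{rho}), and $b$ is unchanged.

\medskip\noindent{\em (d) The two stackings.}
For sc stacking, $\cosh b_p$ does not depend on $\sigma$. The reference model
is then Onsager's model, and
$\beta_\pm=\beta[1-\varepsilon t^2(1\mp C\varepsilon)]$. By
(\ref{sandwich}), the layer is ordered if $\beta_->\beta_c$ and is not
ordered if $\beta_+<\beta_c$. For small $\varepsilon$ this confines $\TC$ to
the interval $[(1-2\varepsilon)T_0,T_0]$. On that interval
$t_0\le t\le t_0/(1-2\varepsilon)$, by the concavity of $\tanh$. The first
line of (\ref{exact}) follows.

For fcc stacking, each $\tau_p^z$ is coupled with strength $b$ to the four
corners of an FM plaquette. Regard it as four Ising spins tied together by
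infinite couplings, each coupled with strength $b/2$ to the two ends of one
side of the plaquette. By Griffiths' inequality \cite{G67}, removing the
infinite couplings does not increase any correlation. Summing over the
separated spins then adds $2\,{\rm artanh}[\tanh^2(b/2)]\ge t^2/2$ to each FM
bond.

As $\beta_-\ge\beta-C\varepsilon t^2$, the layer is therefore ordered, for
small $\varepsilon$, whenever $\beta+t^2/4>\beta_c$. At $T=T_0(1+t_0^2/4)$ we
have $t\ge4t_0/5$ and $\beta\ge\beta_c(1-t_0^2/4)$. The condition is then
met, since $\beta_c<16/25$. This proves Result 4.

The proof applies equally when $\vec\tau_p\cdot\vec\tau_{p'}$ is replaced by
$\tau^z_p\tau^z_{p'}$. The dependence on the stacking thus also occurs
exactly in a purely classical bilayer.

\section{Concluding remarks}

Within GFT, the stacking alone decides whether an antiferromagnet raises or
lowers the Curie temperature of an adjacent ferromagnet described by
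(\ref{ham}). The temperature is lowered for sc and raised for fcc stacking,
whatever the thicknesses, spins and coupling strengths. The numerical finding
of \cite{FKJ} is a special case. Its origin is the geometric inequality
(\ref{geo}), which has no counterpart for sc stacking, and not quantum
fluctuations. At strong coupling the sc bilayer with $r<1$ approaches the
value (\ref{scinf}), whereas the fcc bilayer follows the unbounded law
(\ref{fccinf}).

For the model (\ref{ising}) with weak AFM exchange, the same two signs hold
for the exact Curie temperature. There the increase predicted by MFT for sc
stacking is qualitatively wrong.

Three questions are left open. For sc films of more than two layers we have
proved the sign of the shift, but not its monotonicity in $|\Ji|$. The lower
transition at $T^*_{\rm N\acute eel}$ found in \cite{FKJ} takes place at
finite magnetization and is not described by (\ref{crit}). Finally, a proof
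without decoupling is still missing for a Heisenberg ferromagnet, and for AFM
exchange comparable to the FM exchange.

\end{document}
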